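\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\PP}{\mathbf P}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title[Wahl's vanishing theorems for rational singularities]
{Wahl's vanishing theorems for all rational surface singularities in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14B05, 14G17; Secondary 14B07, 14J17.}
\keywords{Rational surface singularities, local cohomology, equivariant resolutions, equisingular deformations}

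\begin{abstract}
Let $X\to\Spec R$ be the minimal resolution of a rational surface singularity over an algebraically closed field of characteristic $p>0$. We give closed formulas for $\dim_kH^1_E(S_X)$ and $\dim_kH^1_E(S_X(E))$, which Hirokado had computed for double points. The formulas involve only the dual graph and the types of the double points on the canonical model. We also show that $H^1(S_X)\to H^1(X\setminus E,S_X)$ can have a kernel, in every positive characteristic and every multiplicity at least four. This answers a question of Wahl in the negative.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Theorems C and D of Wahl's 1975 paper \cite{Wahl75} concern the groups $H^1_E(S_X)$ and $H^1_E(S_X(E))$. Here $X\to\Spec R$ is the minimal good resolution of a normal surface singularity over an algebraically closed field $k$, $E$ is the reduced exceptional divisor, and $S_X=\Theta_X(-\log E)$. With $U=X\setminus E$, the first group sits in the exact sequence
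\begin{equation}\label{eq:basic}
0\to H^0(U,\Theta_X)/H^0(X,\Theta_X)\to H^1_E(S_X)\to H^1(S_X)\xrightarrow{\ \kappa\ }H^1(U,S_X).
\end{equation}
In characteristic zero it vanishes. Consequently the resolution is \emph{equivariant}, that is, all derivations of $R$ lift to $X$, and $\kappa$ is injective. For a rational singularity it follows that the equisingular deformations of $X$ inject into the deformations of $R$ (\cite{Wahl76}, see also \cite{Wahl16}).

In characteristic $p>0$ both groups can be non-zero. Wahl bounded the primes for which this happens at a rational double point. Hirokado then obtained the exact values, in terms of Artin's classification \cite{Artin77}.

\medskip\noindent
{\bf Theorem H} (\cite[Theorems 4.1 and 5.1]{Hirokado}) {\it
For a rational double point, $\kappa$ is injective. The numbers $e=\dim_kH^1_E(S_X(E))$ and $v=\dim_kH^1_E(S_X)$ are as follows, and are zero for the types not listed.}
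$$
\begin{array}{ll|ll}
&\text{type}&e&v\\ \hline
p\mid n+1&A_n&0&1\\
p=5&E_8^0&1&1\\
p=3&E_6^r&1-r&2-r\\
&E_7^0&1&1\\
&E_8^r&2-r&2-r\\
p=2&D_{2n}^r&n-1-r&n+1-r\\
&D_{2n+1}^r&n-1-r&n-r\\
&E_6^0&1&1\\
&E_7^r&3-r&4-r\\
&E_8^r&4-r&4-r
\end{array}
$$

As Hirokado points out, the first assertion settles Wahl's question \cite[(5.18.2)]{Wahl75} for double points. We take up both parts of Theorem H for an arbitrary rational singularity.

Let $F$ be the union of the $(-2)$-curves in $E$. Let $G_1,\dots,G_m$ be the other components, with $G_j^2=-b_j\le-3$. Contracting $F$ gives the canonical model $g\colon X\to Y$. Each singular point $q$ of $Y$ is a rational double point. It has a reduced exceptional divisor $F_q\subset F$, and numbers $e(q)$, $v(q)$ from the table.

For $J\subset\{1,\dots,m\}$ let $\Lambda$ be the set of components of $F_q$ that meet some $G_j$ with $j\in J$. Put $w(q,J)=v(q)$ if $\Lambda$ is empty. Otherwise put $w(q,J)=0$, except that
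\begin{equation}\label{eq:w}
w(q,J)=\begin{cases}
1&\text{for $A_n$, $p\mid n+1$, if all positions in $\Lambda$ are divisible by $p$,}\\
1&\text{for $E_7^0$ in $p=3$, and $E_6^0,E_7^0,E_7^1,E_7^2$ in $p=2$,}\\
n-\max(r,1)&\text{for $D_{2n}^r$ in $p=2$, if $\Lambda$ is just the long end,}\\
1&\text{for $D_{2n}^r$ in $p=2$, if $\Lambda$ is just one short end,}\\
n-r&\text{for $D_{2n+1}^r$ in $p=2$, if $\Lambda$ is just the long end.}
\end{cases}
\end{equation}
The curves of a chain $A_n$ have positions $1,\dots,n$. The long end of a diagram of type $D$ is the end of its longest arm, and the other two ends are short. For $D_4$ any end may be called long.

We prove the following two theorems.

\medskip\noindent
{\bf Theorem~\ref{thm:main}} {\it
Let $X\to\Spec R$ be the minimal resolution of a rational surface singularity in characteristic $p>0$. Then
\begin{itemize}
\item[{\rm i)}] $\displaystyle\dim_kH^1_E(S_X(E))=\sum_qe(q)$;
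\item[{\rm ii)}] $\displaystyle\dim_kH^1_E(S_X)=\max_{J\subset\{1,\dots,m\}}\Bigl(\sum_qw(q,J)-\sum_{j\notin J}(b_j-1)\Bigr)$;
\item[{\rm iii)}] every derivation of $R$ lifts to $Y$.
\end{itemize}}

\medskip\noindent
{\bf Theorem~\ref{thm:kappa}} {\it
For rational surface singularities in characteristic $p>0$ the following hold.
\begin{itemize}
\item[{\rm i)}] The map $\kappa$ is injective if $R$ is quasi-homogeneous, if $R$ is log terminal and $p\ge3$, or if $R$ is a triple point and $p\ge5$.
\item[{\rm ii)}] Let $b\ge4$ with $p$ arbitrary, or let $b=p=3$. There is a singularity of multiplicity $b$ whose minimal resolution is equivariant and for which $\dim_k\ker\kappa=1$.
\item[{\rm iii)}] For $b\ge4$ there is a second singularity, with the same dual graph and the same types of double points on $Y$, whose minimal resolution is not equivariant.
\end{itemize}}

\begin{corollary}\label{cor:intro}
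Let $R$ be rational of multiplicity at least three.
\begin{itemize}
\item[{\rm i)}] If $p\ge5$, then $H^1_E(S_X(E))=0$, and $\dim_kH^1_E(S_X)$ depends only on $p$ and the dual graph.
\item[{\rm ii)}] If $p\ge3$ and $R$ is log terminal, then both groups vanish and the minimal resolution is equivariant.
\end{itemize}
\end{corollary}

By \eqref{eq:basic}, the number in Theorem~\ref{thm:main} ii) bounds the dimension of the space of derivations modulo those that lift. It equals this dimension exactly when $\kappa$ is injective. Theorem~\ref{thm:kappa} iii) shows that in general this dimension is not a function of the same discrete data. Without rationality, $\dim_kH^1_E(S_X)$ is not such a function either (Remark~\ref{rem:elliptic}). Of the pairs (characteristic, multiplicity), Wahl's question remains undecided here only for triple points in characteristic $2$.

Beyond double points, Posva \cite[Proposition 2.3.5]{Posva} treated the vanishing of $H^1_E(S_X)$ for toric singularities. Kawakami \cite{Kawakami} proved $H^1(\Omega_X(\log E)(-E))=0$ for $F$-pure singularities, and for log canonical ones when $p>5$. That group is dual to $H^1_E(S_X(E))$ when $K_X$ is trivial. Our first step, Proposition~\ref{prop:local}, is a first-order form of Lipman's theorem on double point resolutions of deformations \cite{Lipman79}, and the idea of embedding $Y$ by its canonical sheaf comes from there. We use Theorem H as an input, and most of the derivations in Section~\ref{sec:3} are taken from \cite{Hirokado}.

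\section{Preliminaries}\label{sec:2}

Throughout, $(R,\fm)$ is a complete normal non-regular local $k$-algebra of dimension two with residue field $k$, and $p>0$. It is rational unless we say otherwise. We write $K=\wedge^2\Omega_X$, $S_F=\Theta_X(-\log F)$, and $N_j$ for the normal bundle of $G_j$.

We use the following facts from \cite{Artin66} and \cite{Lipman69}. On any resolution, the exceptional divisor is a tree of smooth rational curves with normal crossings. One has $\fm\cO_X=\cO_X(-Z)$ for the fundamental cycle $Z$, and the multiplicity of $R$ is $2+K\cdot Z$. Line bundles on $X$ are classified by their degrees on the components of $E$, and all degrees occur. A nef line bundle is globally generated, and $H^0(L)\otimes H^0(L')\to H^0(L\otimes L')$ is onto for nef $L,L'$. In particular $K=g^*K_Y$, with $K_Y$ very ample over $R$.

Coherent sheaves on $X$ and $Y$ have no $H^2$. Hence:
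\begin{equation}\label{eq:onto}
\text{if $\mathcal F\to\mathcal G$ has cokernel with affine support, then $H^1(\mathcal F)\to H^1(\mathcal G)$ is onto.}
\end{equation}

For a vector bundle $\mathcal F$ on $X$ one has $H^1_E(\mathcal F)=\varinjlim H^0(\mathcal F\otimes\cO_W(W))$, where $W$ runs over the effective cycles on $E$. By Serre duality on $W$ and the theorem on formal functions, this space is dual to $H^1(\mathcal F^\vee\otimes K)$. Taking only cycles on $F$, we see that $H^1_F(\mathcal F)\to H^1_E(\mathcal F)$ is dual to the restriction
$$H^1(X,\mathcal F^\vee\otimes K)\to H^0(Y,R^1g_*(\mathcal F^\vee\otimes K)).$$

The components of $F$ have negative normal bundles, so $g_*S_F=g_*\Theta_X$. Put
$$V_q=\Theta_{Y,q}/(g_*\Theta_X)_q .$$
By Theorem H and \eqref{eq:basic}, applied to $\widehat\cO_{Y,q}$, the natural map
\begin{equation}\label{eq:H}
V_q\to H^1_{F_q}(S_F)
\end{equation}
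is an isomorphism of spaces of dimension $v(q)$.

\begin{proposition}\label{prop:local}
The maps $H^1_F(\Theta_X)\to H^1_E(\Theta_X)$ and $H^1_F(S_F)\to H^1_E(S_F)$ are isomorphisms.
\end{proposition}

\begin{proof}
Embed $Y$ in $\PP=\PP^n_R$ by generators of the $R$-module $H^0(K_Y)$. Then $\Omega_Y\otimes K_Y$ is a quotient of
$$(\Omega_{R/k}\otimes_RK_Y)\oplus\Omega_{\PP/R}(1)|_Y .$$
The first summand is globally generated and $H^1(\cO_Y)=0$, so it has no $H^1$. The second has none by the Euler sequence
$$0\to\Omega_{\PP/R}(1)|_Y\to\cO_Y^{\,n+1}\to K_Y\to0,$$
which is onto on global sections. Thus $H^1(\Omega_Y\otimes K_Y)=0$, and \eqref{eq:onto} gives $H^1(g_*\Omega_X\otimes K_Y)=0$. By the Leray sequence, $H^1(\Omega_X\otimes K)\to H^0(R^1g_*(\Omega_X\otimes K))$ is bijective. Its dual is the first map.

The groups $H^1_F(S_F)$ and $H^1_E(S_F)$ are the kernels of the maps from $H^1_F(\Theta_X)$ and $H^1_E(\Theta_X)$ to $\bigoplus_{F_i\subset F}H^1(N_{F_i/X})$. This gives the second assertion.
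\end{proof}

\begin{lemma}\label{lem:normal}
The curves $g(G_j)$ are smooth, and the sequence
$$0\to g_*S_X\to g_*S_F\to\bigoplus_jg_*N_j\to0$$
is exact.
\end{lemma}

\begin{proof}
Since $R\to H^0(\cO_E)=k$ is onto, $H^1(\cO_X(-E))=0$. By the Leray sequence $R^1g_*\cO_X(-E)=0$, so $\cO_Y\to g_*\cO_E$ is onto.

Suppose that $G_j$ meets $F_q$. It does so in one point. A germ of a function on $G_j$ at this point extends to a neighbourhood of $F_q$ in $E$, as a constant on the other components. It is therefore the restriction of an element of $\cO_{Y,q}$. Hence $g$ embeds $G_j$.

Let $u\in\cO_{Y,q}$ be obtained in this way from a uniformizer, and let $\omega$ generate $K_Y$ at $q$. The vector field $D$ with $\iota_D\omega=du$ is regular near $F_q$. There, $D\mapsto\iota_D\omega|_{G_i}$ identifies $N_i$ with $\Omega_{G_i}$. So $D$ maps to a generator of $(g_*N_j)_q$, and to zero in the other summands. This proves surjectivity at $q$. At smooth points of $Y$ it is clear.
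\end{proof}

\section{Evaluation at the double points}\label{sec:3}

In this section we fix $q$, replace $Y$ by $\Spec\widehat\cO_{Y,q}$, and change $X$ and $F$ accordingly. Let $\omega$ generate $K_Y$. By a \emph{transversal} we mean the strict transform $C\subset X$ of a smooth curve through $q$. It has intersection number one with the fundamental cycle, so it meets $F$ transversally in a component of multiplicity one. In particular $E_8$ has no transversal.

The class of $C$ in $\Cl=\Pic X/\langle F_i\rangle$ depends only on the component that it meets. It is non-zero, because a smooth curve through a singular point is not Cartier.

The normal component along $C$ of a derivation $D\in\Theta_{Y,q}$ is a rational section of $N_{C/X}$, which we identify with $\iota_D\omega|_C$. Taking its polar part gives an $\cO_Y$-linear map
$$\rho_C\colon V_q\to H^1_F(N_{C/X}).$$
If some $D$ has a pole of order $\mu$, then its multiples show that $\rho_C$ has rank at least $\mu$. For a finite set $\mathcal C$ of disjoint transversals put $V_q(\mathcal C)=\bigcap_{C\in\mathcal C}\ker\rho_C$.

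\begin{lemma}\label{lem:class}
The dimension of $V_q(\mathcal C)$ depends only on the subgroup of $\Cl/p\Cl$ generated by $\mathcal C$. It equals $v(q)$ if and only if this subgroup is zero.
\end{lemma}

\begin{proof}
Let $B=F+\sum_{C\in\mathcal C}C$. By \eqref{eq:H} and the sequence
$$0\to\Theta_X(-\log B)\to S_F\to\bigoplus N_{C/X}\to0,$$
we have $V_q(\mathcal C)=H^1_F(\Theta_X(-\log B))$. This is dual to $H^1(\Omega_X(\log B))$.

Let $c_1\colon\Pic X\to H^1(\Omega_X)$ be induced by $d\log$, and put $M=H^1(\Omega_X)/\sum_ik\,c_1(F_i)$. Each $H^0(\cO_C)$ is generated by $1$ over $\widehat\cO_{Y,q}$. So the residue sequence gives
$$H^1(\Omega_X(\log B))=M\Big/\sum_{C\in\mathcal C}\widehat\cO_{Y,q}\,c_1(C).$$
The additive map $\Pic X\to M$ factors through $\Cl/p\Cl$, which proves the first assertion. Restriction to $\bigoplus H^1(\Omega_{F_i})$ takes $c_1(L)$ to the vector of degrees of $L$. It induces a map $M\to\Cl\otimes k$ whose composite with $\Cl/p\Cl\to M$ is the natural injection. This proves the second.
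\end{proof}

By Lemma~\ref{lem:normal}, the curves $G_j$ with $j\in J$ that meet $F_q$ give a set of disjoint transversals. Write $V_q(J)$ for the corresponding subspace.

\begin{proposition}\label{prop:w}
One has $\dim_kV_q(J)=w(q,J)$.
\end{proposition}

\begin{proof}
We may assume that $\Lambda\ne\emptyset$ and $v(q)\ne0$. By Lemma~\ref{lem:class} we are free to choose the transversals within their classes.

For $A_n$ we have $v=1$, and position $i$ gives the class $i$ in $\Cl=\mathbf Z/(n+1)$. So the lemma gives the result. For $E_6$ in $p=2$ and $E_7$ in $p=3$ we have $\Cl/p\Cl=0$, so the dimension is $v=1$. For $E_6$ in $p=3$ and $E_7$ in $p=2$, any one transversal generates $\Cl/p\Cl\ne0$. This settles $E_6^1$ in $p=3$ and $E_7^3$ in $p=2$, where $v=1$.

In the remaining cases we use Artin's equation $f(x,y,z)=0$ and the formulas
$$\iota_D\omega=\frac{Dx\,dy-Dy\,dx}{f_z}=\frac{Dy\,dz-Dz\,dy}{f_x}=\frac{Dz\,dx-Dx\,dz}{f_y}.$$

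\smallskip
\emph{$E_6^0$ in $p=3$.} Here $f=z^2+x^3+y^4$. Along the curve $x=0$, $z=\sqrt{-1}\,y^2$, the field $\partial_x$ gives $dy/2z$, which has a double pole. As $v=2$, the dimension is $0$.

\smallskip
\emph{$E_7^r$ in $p=2$, $r\le2$.} Here $f=z^2+x^3+xy^3+\eta_r$, with $\eta_0=0$, $\eta_1=x^2yz$, $\eta_2=y^3z$. On $C=\{x=z=0\}$ we have $\iota_D\omega=Dz\,dy/y^3$. For $r=0$ the field $\partial_z$ gives a triple pole. For $r=1$ the field $xz\partial_x+(x+yz)\partial_y+(y+z^2)\partial_z$ gives a double pole. For $r=2$ the lemma gives $\rho_C\ne0$. Since $v=4-r$, we get $\dim\ker\rho_C\le1$ in each case.

For $r=0,1,2$ respectively, consider the derivations
$$x\partial_z,\qquad xy\partial_x+y^2\partial_y+(x+yz)\partial_z,\qquad y\partial_y+(x+z)\partial_z .$$
They satisfy $Dz\equiv x \bmod z$, so they lie in $\ker\rho_C$. Some component of $F$ dominates the exceptional line $z=0$ of the blow-up of $q$. Along it, $Dz$ has the order of $x$, which is less than that of $z$. A section of $S_F$ cannot lower orders, so these derivations are non-zero in $V_q$. The dimension is $1$.

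\smallskip
\emph{$D_{2n+1}^r$ in $p=2$.} Here $\Cl=\mathbf Z/4$. The long end has class $2$, and the short ends have classes $\pm1$. So the long end alone gives $v=n-r$.

We have $f=z^2+x^2y+y^nz+xy^{n-r}z$, with the last term omitted for $r=0$. On $C=\{x=z=0\}$ we have $\iota_D\omega=Dx\,dy/y^n$. The field $\partial_x$ for $r=0$, or $(x+y^r)\partial_x+z\partial_z$ for $r\ge1$, gives a pole of order $n-r=v$. Thus $\rho_C$ is injective. By the lemma, $C$ generates $\Cl/2\Cl$, and the dimension is $0$ whenever $\Lambda$ contains a short end.

\smallskip
\emph{$D_{2n}^r$ in $p=2$.} Here $f=z^2+x^2y+xy^n+xy^{n-r}z$, with the last term omitted for $r=0$. The divisor of $z$ is the sum of the smooth curves
$$C_1=\{y=z=0\},\quad C_2=\{x=z=0\},\quad C_3=\{x-y^{n-1}=z=0\}.$$
Their classes in $\Cl=(\mathbf Z/2)^2$ are non-zero and add up to zero, so they meet the three different ends. The curve $C_1$ passes through an $A_1$ point of the blow-up of $q$, so it meets the long end. We have $\iota_D\omega=Dz\,dx/x^2$ on $C_1$, and $\iota_D\omega=Dz\,dy/y^n$ on $C_2$ and $C_3$.

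For $r=0$, take the multiples of $\partial_z$. For $r\ge1$, put $s=n-r$ and take the combinations of
$$x\partial_x+(y^r+z)\partial_z\quad\text{and}\quad y^s\partial_y+(x+ny^{n-1}+sy^{s-1}z)\partial_z .$$
In either case we obtain derivations, depending linearly on $n-r+1=v$ constants, with
$$Dz\equiv cx+\sum_{i=r}^{n-1}c_iy^i\pmod z .$$
Put $c_0=0$ if $r\ge1$. The polar parts along $C_1$, $C_2$, $C_3$ are
$$c_0x^{-2}+cx^{-1},\qquad\sum c_iy^{i-n},\qquad cy^{-1}+\sum c_iy^{i-n}.$$
Any two of them determine all the constants. So these derivations fill out $V_q$, and two different ends give dimension $0$. The three kernels separately have dimensions $n-\max(r,1)$, $1$ and $1$.
\end{proof}

\begin{remark}
The two fields listed for $E_7^2$ in the arXiv version of \cite{Hirokado} both lie in $\ker\rho_C$, so they are not a basis of $V_q$. The second can be replaced by $y^2(1+x)\partial_x+(x+z)\partial_y+y^2(1+z)\partial_z$. This field sends $f$ to $y^2f$ and has a simple pole along $C$, so the count leading to $v=2$ is unaffected.
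\end{remark}

\section{Proof of the main theorem}\label{sec:4}

\begin{theorem}\label{thm:main}
Let $X\to\Spec R$ be the minimal resolution of a rational surface singularity in characteristic $p>0$. Then
\begin{itemize}
\item[{\rm i)}] $\displaystyle\dim_kH^1_E(S_X(E))=\sum_qe(q)$;
\item[{\rm ii)}] $\displaystyle\dim_kH^1_E(S_X)=\max_{J\subset\{1,\dots,m\}}\Bigl(\sum_qw(q,J)-\sum_{j\notin J}(b_j-1)\Bigr)$;
\item[{\rm iii)}] every derivation of $R$ lifts to $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
i) Consider the exact sequence
\begin{equation}\label{eq:forms}
0\to\Omega_X(\log E)(-E)\otimes K\to\Omega_X\otimes K\to\bigoplus_{E_i\subset E}\Omega_{E_i}\otimes K\to0 .
\end{equation}
The summand belonging to $E_i$ has degree $-E_i^2-4$. We claim that the right-hand map is onto on global sections. Only the $G_j$ with $b_j\ge4$ contribute.

Fix such a $j$. Let $L$ have degree one on $G_j$ and zero on the other components. Two general sections of $L$ define a morphism $X\to\PP^1$, which is an isomorphism on $G_j$ and is constant on the other components. Its differential is a section $\theta$ of $\Omega_X\otimes L^2$. It generates $\Omega_{G_j}\otimes L^2$, and it vanishes in $\Omega_{E_i}\otimes L^2$ for $E_i\neq G_j$.

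The bundle $L'=K\otimes L^{-2}$ is nef, hence globally generated. Since $H^1(\cO_X(-G_j))=0$, \eqref{eq:onto} gives $H^1(L'(-G_j))=0$. So $H^0(L')\to H^0(L'|_{G_j})$ is onto. Multiplying by $\theta$ proves the claim.

The last term of \eqref{eq:forms} has one dimension of $H^1$ for each $(-2)$-curve. By duality,
$$\dim_kH^1_E(\Theta_X)=\dim_kH^1_E(S_X(E))+\#\{\text{components of }F\}.$$
For $\widehat\cO_{Y,q}$ this formula reads $\dim_kH^1_{F_q}(\Theta_X)=e(q)+\#\{\text{components of }F_q\}$, a case already in \cite{Wahl75}, \cite{LS}. Proposition~\ref{prop:local} now gives i).

\smallskip
iii) Let $\mathcal M$ be the sheaf of vector fields on $X$ with arbitrary poles along $E$. Then $H^1_E(S_X)=H^0(\mathcal M/S_X)$, and likewise for $S_F$. The coherent sheaf
$$\cN=\Theta_Y/g_*S_X$$
is a subsheaf of $g_*(\mathcal M/S_X)$. By Lemma~\ref{lem:normal} it fits into an exact sequence
\begin{equation}\label{eq:N}
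0\to\bigoplus_jg_*N_j\to\cN\to\bigoplus_qV_q\to0 .
\end{equation}
We show that
\begin{equation}\label{eq:key}
H^1_E(S_X)=H^0(Y,\cN).
\end{equation}
Let $\xi\in H^0(\mathcal M/S_X)$. By Proposition~\ref{prop:local} and \eqref{eq:H}, its image in $H^0(\mathcal M/S_F)$ is supported on $F$, and near $F_q$ it is the class of an element of $\Theta_{Y,q}$. So, locally on $Y$, $\xi$ is the sum of a section of $\cN$ and a section of $g_*(S_F/S_X)=\bigoplus g_*N_j$. The latter sheaf lies in $\cN$ by \eqref{eq:N}. This proves \eqref{eq:key}.

A derivation of $R$ is a section of $\mathcal M$. Its class lies in $H^0(\cN)$ by \eqref{eq:key}, so it is a section of $\Theta_Y$. This proves iii).

\smallskip
ii) Let $\cN_J\subset\cN$ be the subsheaf of sections that vanish at the generic point of $g(G_j)$ for every $j\in J$. By \eqref{eq:N}, an element of $V_q$ comes from $\cN_J$ exactly when its normal components along these $G_j$ have no pole. Hence there is an exact sequence
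$$0\to\bigoplus_{j\notin J}g_*N_j\to\cN_J\to\bigoplus_qV_q(J)\to0 .$$
By Proposition~\ref{prop:w},
$$\chi(\cN_J)=\sum_qw(q,J)-\sum_{j\notin J}(b_j-1).$$
For every $J$ we have $\chi(\cN_J)\le h^0(\cN_J)\le h^0(\cN)$.

Now let $J$ be the set of those $j$ for which all global sections of $\cN$ vanish at the generic point of $g(G_j)$. Then $H^0(\cN_J)=H^0(\cN)$. Since $\cN$ has length one at each generic point, these sections generate $\cN_J$ outside a finite set. From $H^1(\cO_Y)=0$ and \eqref{eq:onto} we get $H^1(\cN_J)=0$. So $\chi(\cN_J)=h^0(\cN)$ for this $J$, and ii) follows from \eqref{eq:key}.
\end{proof}

Call $F_q$ a \emph{bad chain} if it is of type $A_n$ with $p\mid n+1$. The ends of a bad chain have positions prime to $p$.

\begin{lemma}\label{lem:count}
Assume that $m\ge1$, and that $F_q$ is a bad chain whenever $v(q)\ne0$. Assume also that each $G_j$ meets at most $b_j-1$ bad chains, and meets them in positions prime to $p$. Then $H^1_E(S_X)=0$.
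\end{lemma}

\begin{proof}
If $w(q,J)\neq0$, then $w(q,J)=1$ and $F_q$ is a bad chain meeting some $G_j$ with $j\notin J$. Hence $\sum_qw(q,J)\le\sum_{j\notin J}(b_j-1)$ for every $J$.
\end{proof}

The lemma applies, for every $p$, when $m\geq1$ and the dual graph is a chain. This recovers the toric case.

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Every $F_q$ meets some $G_j$, so none is of type $E_8$. For $p\ge5$ it follows that all $e(q)$ vanish and that only bad chains have $v(q)\ne0$. This gives i).

For ii) we may assume that the graph is not a chain. It is then a star with three arms, of determinants $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$ \cite[Section 3.3]{Kollar}. In particular one arm is a single $(-2)$-curve.

Suppose that some $F_q$ is of type $E_6$ or $E_7$. A curve $G_j$ meets it in a component of multiplicity one. This produces one arm of determinant at least $7$ and another of determinant at least $3$, which is impossible. As $p\geq3$, all $e(q)$ therefore vanish, and only bad chains have $v(q)\ne0$.

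If some $G_j$ met a bad chain in a position divisible by $p$, or met three bad chains, then no arm would be a single $(-2)$-curve. So Lemma~\ref{lem:count} applies.
\end{proof}

\section{Wahl's question}\label{sec:5}

We call $R$ quasi-homogeneous if it is the completion of a positively graded $k$-algebra.

\begin{theorem}\label{thm:kappa}
For rational surface singularities in characteristic $p>0$ the following hold.
\begin{itemize}
\item[{\rm i)}] The map $\kappa$ is injective if $R$ is quasi-homogeneous, if $R$ is log terminal and $p\ge3$, or if $R$ is a triple point and $p\ge5$.
\item[{\rm ii)}] Let $b\ge4$ with $p$ arbitrary, or let $b=p=3$. There is a singularity of multiplicity $b$ whose minimal resolution is equivariant and for which $\dim_k\ker\kappa=1$.
\item[{\rm iii)}] For $b\ge4$ there is a second singularity, with the same dual graph and the same types of double points on $Y$, whose minimal resolution is not equivariant.
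\end{itemize}
\end{theorem}

The first case rests on a separation of weights, as in Pinkham's work in characteristic zero \cite{Pinkham}. By \cite{Demazure}, a two-dimensional normal positively graded algebra has the form $\bigoplus_{d\ge0}H^0(C,\lfloor d\Delta\rfloor)T^d$. Here $C$ is a smooth projective curve and $\Delta$ is an ample $\mathbf Q$-divisor. Put $X'=\Spec_C\bigoplus_{d\ge0}\cO_C(\lfloor d\Delta\rfloor)T^d$, and let $h\colon X\to X'$ be its minimal resolution. The following lemma does not assume rationality.

\begin{lemma}\label{lem:graded}
For this resolution $\kappa$ is injective, and $H^1_E(S_X)$ is the space of derivations of negative weight.
\end{lemma}

\begin{proof}
Completion is flat, so we may work with the graded algebra. \'Etale locally over $C$, the surface $X'$ is toric. Its cone has one primitive generator $\nu_0$ for the zero section and one, $\nu_1$, for the fibre.

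In such a chart $S_X$ contains the trivial bundle of fields that are logarithmic along the whole toric boundary. The quotient is supported on an affine curve, so $R^1h_*S_X=0$. Consider a torus-homogeneous field, of character $\mu$, that is logarithmic along the zero section and regular along the fibre. It satisfies $\langle\mu,\nu_0\rangle\ge0$ and $\langle\mu,\nu_1\rangle\ge-1$. The exceptional curves of $h$ correspond to lattice points $\nu=\alpha\nu_0+\beta\nu_1$ with $0<\alpha,\beta<1$. Hence $\langle\mu,\nu\rangle>-1$, and the field is logarithmic along them. Thus $h_*S_X=\Theta_{X'}(-\log C)$.

The direct image of $\Theta_U$ on $C$ is a sum $\bigoplus_{d\in\mathbf Z}\Theta_d$ of weight spaces. A homogeneous field is logarithmic along the zero section exactly when its weight is non-negative. Therefore, for $i=0,1$, the group $H^i(S_X)$ is the direct summand $\bigoplus_{d\ge0}H^i(C,\Theta_d)$ of $H^i(U,\Theta_U)$. Both assertions follow.
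\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa} {\rm i)}]
By Theorem H we may assume that $R$ is not a double point. The log terminal case then follows from Corollary~\ref{cor:intro}.

Let $R$ be quasi-homogeneous, so that $C=\PP^1$. If $\Delta$ has at most two non-integral coefficients, the graph is a chain and $H^1_E(S_X)=0$. Otherwise the central curve of the resolution in Lemma~\ref{lem:graded} has at least three neighbours. It is not a $(-1)$-curve, since contracting it would destroy normal crossings. So that resolution is minimal, and the lemma applies.

Let $R$ be a triple point and $p\ge5$. As $K\cdot Z=1$, there is a single curve $G=G_1$. It has $b_1=3$ and coefficient one in $Z$. Since $Z\cdot G\le0$, the coefficients of its neighbours add up to at most $3$.

Let $G$ meet a chain $A_n$ in position $i$. Let $z_1,\dots,z_n$ be the coefficients of $Z$ on the chain, and put $z_0=z_{n+1}=0$. This sequence of integers is concave, and strictly so at $i$. Hence one of $z_i-z_{i-1}$ and $z_i-z_{i+1}$ is positive, and concavity gives
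$$\min(i,n+1-i)\le z_i\le3 .$$
For a bad chain, $i$ is therefore prime to $p$. By Lemma~\ref{lem:count}, $H^1_E(S_X)=0$ unless $G$ meets three bad chains. In that case each $z_i$ is $1$, so the three chains are attached at their ends, and $-E$ is nef. We show that then $H^1(S_X)=0$.

Choose a smooth curve germ crossing the free end of each chain transversally. Let $S'\subset S_X$ consist of the fields that are also tangent to these three germs. On a component $E_i$, the bundle $S'$ is an extension of a line bundle by $\cO_{E_i}$. This line bundle has degree $-1$ on $G$ and degree $0$ on the chains. For $t\ge0$, the sheaf $S'(-tE)|_E$ has a filtration with quotients $S'(-tE)|_G$ and $S'(-tE)|_{F_i}(-1)$, for $F_i\subset F$. All of these are extensions of line bundles of degree at least $-1$. So $H^1(S')=0$ by the theorem on formal functions, and $H^1(S_X)=0$ by \eqref{eq:onto}.
\end{proof}

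The examples are built from binary forms.

\begin{lemma}\label{lem:forms}
Let $A=k[[a,s]]$. Let $f\in A[z]$ have degree $b\ge3$, with coefficients generating an ideal primary to $(a,s)$. Let $Y\subset\PP^1_A$ be the hypersurface defined by $f$. Assume that $Y$ has only rational double points along $G=\{a=s=0\}$. Then $R=H^0(\cO_Y)$ is a rational singularity of multiplicity $b$ with canonical model $Y$, and $G$ is a $(-b)$-curve on the minimal resolution.
\end{lemma}

\begin{proof}
The surface $Y$ is normal and connected, and it is finite over $\Spec A$ away from $G$. So $R$ is a normal local ring, and $Y\to\Spec R$ is birational with exceptional curve $G$. The sequence $0\to\cO(-b)\to\cO\to\cO_Y\to0$ shows that $R$ is free of rank $b$ over $A$ and that $H^1(\cO_Y)=0$. Thus $R$ is rational, of multiplicity at most $b$. By adjunction $K_Y=\cO_Y(b-2)$. Hence $Y$ is the canonical model, $K\cdot G=b-2$, and the multiplicity $2+K\cdot Z$ is at least $b$.
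\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa} {\rm ii), iii)}]
We first make an observation about a point $q$ with equation $xy=t^{n+1}$, where $p\mid n+1$. Derivations that lift preserve the maximal ideal, so evaluation at $q$ defines a map from $V_q$ to the Zariski tangent space. It is non-zero on $\partial_t$, and $v(q)=1$. Hence a derivation fails to lift exactly when its value at $q$ is non-zero, and this value always lies on the $t$-axis.

\smallskip
\emph{The case $b\ge4$.} Choose distinct $\lambda_1,\dots,\lambda_b\in k$ and any $c_1,\dots,c_b\in k$. Put
$$f=a\prod_{i=1}^b(z-\lambda_i-c_is)-s^p .$$
The singular points of $Y$ are the points $q_i\in G$ with $z=\lambda_i$. Each is of type $A_{p-1}$, with coordinates $x=a$, $y=\prod(z-\lambda_i-c_is)$, $t=s$. The curve $G$ is the $y$-axis, so it meets an end of the chain. The graph is thus a $(-b)$-curve with $b$ arms of type $A_{p-1}$. Theorem~\ref{thm:main} gives
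$$\dim_kH^1_E(S_X)=\max\{0,\ b-(b-1)\}=1 .$$
If all $c_i$ are zero, then $\partial_s$ is a vector field on $Y$ that does not lift to $X$. This is the singularity in iii).

Now take $c_1=1$ and $c_2=\dots=c_b=0$. Let $D$ be a derivation of $R$. It is a vector field on $Y$ by Theorem~\ref{thm:main} iii). The function $Ds\in R$ has a constant value $c$ on $G$. By the observation above, $Dz(q_i)=c\,c_i$ for every $i$.

The composite of $D$ with the differential of $Y\to\PP^1_k$ is a section of the pull-back of $\Theta_{\PP^1}$. So $Dz|_G$ is a polynomial in $z$ of degree at most $2$. It has the $b-1\ge3$ zeros $\lambda_2,\dots,\lambda_b$, so it is zero. Hence $c=0$, and $D$ lifts to $X$. The resolution is therefore equivariant, and \eqref{eq:basic} gives $\dim_k\ker\kappa=1$.

\smallskip
\emph{The case $b=p=3$.} Put
$$f=az^3+asz^2+s^2+as .$$
The only singular point of $Y$ is the point $q\in G$ with $z=0$. With $u=1+z^2$ we have
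$$f=(s+z^3/u)(s+ua-z^3/u)+z^6/u^2 .$$
So $q$ is of type $A_5$. Both factors vanish to order $3$ on $G$, so $G$ meets the chain in position $3$. Theorem~\ref{thm:main} gives $\dim_kH^1_E(S_X)=1$. It remains to prove that the resolution is equivariant.

Let $D$ be a derivation of $R$, viewed on $Y$, and put $c=Dz(q)$. By the observation above, $Da$ and $Ds$ lie in $\fm$, and we must show that $c=0$. The functions $az$ and $az^2+asz$ are regular on $Y$ and map to a basis of $H^1(\PP^1_A,\cO(-3))$. Hence $R=A+A\,az+A\,az^2$.

Give $z,a,s$ the weights $1,3,3$. Then $Da$ and $Ds$ are represented by power series of weight at least $3$, whose parts of weight $4$ have the form $\alpha az$ and $\beta az$. In $k[[a,s,z]]$ we have $f_aDa+f_sDs+f_zDz=Hf$ for some $H$. The part of weight $7$ of this equation reads
$$\alpha az(z^3+s)+\beta az(2s+a)+2c\,asz=\gamma z(az^3+s^2+as),\qquad\gamma\in k .$$
The coefficients of $s^2z$, $az^4$, $a^2z$ and $asz$ give in turn $\gamma=0$, $\alpha=0$, $\beta=0$ and $c=0$.
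\end{proof}

\begin{remark}\label{rem:elliptic}
Theorem~\ref{thm:main} ii) has no analogue for non-rational singularities, in any positive characteristic. In Lemma~\ref{lem:graded} take $C$ elliptic and $\Delta=\Delta_0+\frac1pP$, where $\Delta_0$ is an integral divisor of degree zero whose support avoids $P$. For every $\Delta_0$, the graph is an elliptic $(-1)$-curve with one arm $A_{p-1}$.

Let $x$ be a uniformizer at $P$. Near the fibre over $P$, the sheaf $\Theta_U$ is generated by $\partial_T$ and $x\partial_x$. A derivation of weight $d<0$ acts on $k(C)$ through a section of $\Theta_C(\lfloor d\Delta\rfloor-P)$, which must be zero. So it equals $\varphi T^{d+1}\partial_T$, with
$$\varphi\in H^0\bigl(C,\ d\Delta_0+\lfloor(d+1)/p\rfloor P\bigr).$$
Thus $\dim_kH^1_E(S_X)$ is $1$ if $\Delta_0$ is principal, and $0$ otherwise.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Artin66} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

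\bibitem{Artin77} M. Artin, \emph{Coverings of the rational double points in characteristic $p$}, Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem{Demazure} M. Demazure, \emph{Anneaux gradu\'es normaux}, Introduction \`a la th\'eorie des singularit\'es II, Travaux en Cours \textbf{37}, Hermann, Paris, 1988, 35--68.

\bibitem{Hirokado} M. Hirokado, \emph{Further evaluation of Wahl vanishing theorems for surface singularities in characteristic $p$}, Michigan Math. J. \textbf{68} (2019); arXiv:1707.04971.

\bibitem{Kawakami} T. Kawakami, \emph{Steenbrink-type vanishing for surfaces in positive characteristic}, arXiv:2402.08153.

\bibitem{Kollar} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

\bibitem{LS} C. Liedtke and M. Satriano, \emph{On the birational nature of lifting}, Adv. Math. \textbf{254} (2014), 118--137.

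\bibitem{Lipman69} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36} (1969), 195--279.

\bibitem{Lipman79} J. Lipman, \emph{Double point resolutions of deformations of rational singularities}, Compositio Math. \textbf{38} (1979), 37--42.

\bibitem{Pinkham} H. Pinkham, \emph{Deformations of normal surface singularities with $\mathbf C^*$ action}, Math. Ann. \textbf{232} (1978), 65--84.

\bibitem{Posva} Q. Posva, \emph{Resolution of $1$-foliations singularities on surfaces and threefolds}, arXiv:2405.05735.

\bibitem{Wahl75} J. Wahl, \emph{Vanishing theorems for resolutions of surface singularities}, Invent. Math. \textbf{31} (1975), 17--41.

\bibitem{Wahl76} J. Wahl, \emph{Equisingular deformations of normal surface singularities, I}, Ann. of Math. \textbf{104} (1976), 325--356.

\bibitem{Wahl16} J. Wahl, \emph{The number of equisingular moduli of a rational surface singularity}, arXiv:1603.07935.

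\end{thebibliography}

\end{document}
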